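# Closed-Form Theory for the Onset of Inertial Coiling of a Viscous Fluid Rope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of buckling of a slender viscous rope is solved analytically in the inertial regime, starting from the full equations for stretching, bending and twisting. Buckling spreads along a compressed rope at a speed independent of viscosity. As a result, a falling rope becomes unstable when its compressive force reaches one quarter of its momentum flux, and its frequency is then $(\sqrt3\,Q^4/4\pi^4\nu a^{10})^{1/3}$. The first corrections due to gravity and stretching are also obtained. The fall height at which the onset frequency is smallest is derived, and it does not follow a power law. A weakly nonlinear analysis shows that the coil–uncoil transition is continuous in this limit. For weak gravity, the spin that a coil induces in the rope selects coiling over planar folding.

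---

A thread of viscous liquid resists bending much less than it resists shortening. When its fall is obstructed, it therefore buckles, and usually winds into a coil. The phenomenon is familiar from honey and syrup, and has a long experimental history [1–4].

Fully developed coiling is described accurately by numerical solutions of the slender-rope equations [5–7]. Its frequency follows the scales

$$
\Omega_V=\frac{Q}{Ha^2},\qquad \Omega_G=\Big(\frac{gQ^3}{\nu a^8}\Big)^{1/4},\qquad \Omega_I=\Big(\frac{Q^4}{\nu a^{10}}\Big)^{1/3} \tag{1}
$$

in the viscous, gravitational and inertial regimes [3,5]. Here $Q$ is the flow rate, $H$ the fall height, $\nu$ the kinematic viscosity, $g$ gravity and $a$ the radius of the rope at the bottom. The onset has been studied by linear stability analysis [8–10] and by numerical continuation [11], and it has the same three regimes [6,12]. The closest analytical work is that of Blount and Lister, who matched a bending boundary layer to a slender tail for dragged threads and for steady coiling [13].

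Nagahiro and Hayakawa [14] proposed a model of a slightly deflected rope that sinks at a prescribed speed at its lower end. Their simulations suggested that the frequency decreases with $H$ only while the whole rope is compressed. They estimated the end of this range dimensionally as $H^*\propto g^{-1/3}\nu^{2/3}$, and found a hysteretic coil–uncoil transition for weak gravity. Their model omits the bending and twisting moments, however, and they later concluded that it does not reproduce inertial coiling [15]. To our knowledge, no theory has given the inertial threshold and frequency in closed form, derived $H^*$, or calculated the nonlinear terms that decide the type of the transition.

In this Letter, these three problems are solved for a slender rope with a prescribed sinking speed, with all viscous moments retained and no fitted constant. The results on a uniform rope and on the straight flow are exact. The results on the buckling of the falling rope are matched asymptotic expansions near onset.

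We take the $z$ axis upward, with the nozzle at $z=H$. Let $U$ and $d=2a$ be the speed and diameter of the straight rope at $z=0$, and $\rho$ its density. We scale length by $\ell$, time by $\ell/U$, area by $\pi a^2$ and force by $\rho QU$, and define

$$
\ell=\Big(\frac{3\nu d^2}{U}\Big)^{1/3},\qquad \epsilon=\frac{d^2}{\ell^2}=\Big(\frac{\rm Re}{3}\Big)^{2/3},\qquad G=\frac{g\ell}{U^2}, \tag{2}
$$

where ${\rm Re}=Ud/\nu$. The slender inertial regime is $\epsilon\ll1$, $G\ll1$ and $H\gg(\epsilon+G)^{-1/3}$.

Let $\xi$ be the arclength, $\boldsymbol n$ the upward tangent, $A$ the area and $\chi$ the stretching rate. The velocity $\boldsymbol v$, angular velocity $\boldsymbol\omega$, force $\boldsymbol N$ and moment $\boldsymbol M$ obey the standard equations [5,7,16]

$$
\begin{gathered}
\partial_\xi\boldsymbol v=\chi\boldsymbol n+\boldsymbol\omega\times\boldsymbol n,\qquad DA=-\chi A,\\
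A\,D\boldsymbol v=\partial_\xi\boldsymbol N-GA\boldsymbol e_z,\qquad \partial_\xi\boldsymbol M+\boldsymbol n\times\boldsymbol N=0,\\
\epsilon\,\boldsymbol N\cdot\boldsymbol n=A\chi,\qquad \boldsymbol M=\frac{A^2}{16}\Big[\partial_\xi\boldsymbol\omega-\tfrac13\boldsymbol n(\boldsymbol n\cdot\partial_\xi\boldsymbol\omega)\Big],
\end{gathered} \tag{3}
$$

where $D$ is the material derivative. Surface tension is neglected, as in Ref. [14], and so is rotary inertia, which is of relative order $\epsilon$.

Next, we specify the boundary conditions. The rope leaves the nozzle vertically at speed $w_{\rm in}$ without rotation. At $z=0$ it joins material that sinks rigidly at speed $w_b$, so that $\boldsymbol v=-w_b\boldsymbol e_z$ and $\boldsymbol\omega=0$. Its position and slope there are free. Reference [14] fixes $w_b$ empirically, whereas we use it as the control parameter.

The straight flow has downward speed $u(z)$, area $1/u$ and compressive force $P(z)$, with

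$$
u'=\epsilon Pu,\qquad (P+u)'=-G/u,\qquad u(0)=1. \tag{4}
$$

We assume that it is stable to axisymmetric disturbances.

We shall need its response to a change of the bottom speed, with the nozzle and $H$ fixed. The variations $\eta=\delta u/u$ and $f=\delta P+\delta u$ satisfy

$$
\eta'=\epsilon(f-u\eta),\qquad f'=G\eta/u,\qquad \eta(H)=0 .
$$

Take $f(H)<0$ and integrate downward. Then $\eta$ becomes positive and increases, while $f$ remains negative. Hence

$$
\delta P(0)=-K\,\delta u(0),\qquad K=1-f(0)/\eta(0)>1. \tag{5}
$$

Without gravity, $f$ is constant and $\eta$ grows exponentially, so $K\to1$ for $\epsilon H\gg1$.

Now let $q=q_x+iq_y$ be a small deflection. We allow the rope to spin about its axis at a uniform rate $\sigma$. This rate vanishes in the straight flow but will be needed in the nonlinear analysis. The relation $D\boldsymbol n=\boldsymbol\omega\times\boldsymbol n$ gives $\omega_x+i\omega_y=i(D-i\sigma)q'$, with $D=\partial_t-u\partial_z$. Eliminating the lateral force from Eq. (3), we obtain

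$$
\frac1uD^2q+(Pq')'+\frac1{16}\Big\{\frac1{u^2}\big[(D-i\sigma)q'\big]'\Big\}''=0 . \tag{6}
$$

The conditions are $Dq=Dq'=0$ at $z=0$ and $q=q'=q''=0$ at $z=H$.

The coefficients vary slowly, so locally $q\propto e^{st+\lambda z}$ with

$$
\Delta\equiv\frac{\mu^2}{u}+\frac{(\mu-i\sigma)\lambda^4}{16u^2}+P\lambda^2=0,\qquad \mu=s-u\lambda. \tag{7}
$$

For $\sigma=0$, this is the known dispersion relation of viscous bending [16,17]. Any compression amplifies long waves. A self-sustained oscillation, however, requires that they grow at a fixed height, which is the condition of absolute instability [18].

Let us show that the threshold of absolute instability is exactly $P=u/4$. We set $\sigma=0$ and, by using local units, $u=1$. For $P=1/4$, put $\lambda=-1+ik$ with $k$ real, and $\mu=1+n$, so that $\Re s=\Re n$. Equation (7) becomes $n^2+bn+c=0$, where, with $x=k^2-3$,

$$
16b=x^2+24+4ik(x+2),\qquad 16c=x(x-4)+4ikx .
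$$

By the Routh–Hurwitz criterion, both roots have negative real part if and only if $b_r>0$ and $b_r^2c_r+b_rb_ic_i-c_i^2>0$. The subscripts denote real and imaginary parts. The first condition is evident. For the second, expansion gives

$$
16^3\,(b_r^2c_r+b_rb_ic_i-c_i^2)=x^2\big[x^2(x+6)^2+92x^2+32x+1728\big], \tag{8}
$$

and the bracket is positive. Thus $\Re s<0$ on the whole line $\Re\lambda=-1$, except at

$$
\lambda_0=-1+i\sqrt3,\qquad \mu=1,\qquad s=i\sqrt3 \tag{9}
$$

and at the complex conjugate point.

Using $\lambda_0^3=8$, we find at the point (9)

$$
\begin{gathered}
\Delta_\lambda=0,\qquad \Delta_s=\tfrac12(3+i\sqrt3),\qquad \Delta_{\lambda\lambda}=-3-\tfrac{3\sqrt3}{2}i,\\
\Delta_P=\lambda_0^2,\qquad \Delta_u=-1-\lambda_0-\lambda_0\Delta_s,\qquad \Delta_\sigma=-\tfrac i2\lambda_0 .
\end{gathered}
$$

It is therefore a saddle point, near which

$$
s\simeq i\sqrt3+\kappa(\lambda-\lambda_0)^2+\Big(2+\frac{2i}{\sqrt3}\Big)\delta P-\frac{1-3\sqrt3\,i}{2}\,\delta u-\frac{\sigma}{\sqrt3}, \tag{10}
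$$

with $\kappa=(9+i\sqrt3)/8$. The response to a localized disturbance can be written as an integral along $\Re\lambda=-1$. By Eq. (8), it is dominated by this saddle and its conjugate. It thus grows in place as soon as $P$ passes $1/4$.

Other loads follow by scaling. The map $(\lambda,\mu)\to(m\lambda,m^4\mu)$ takes $P=1/4$ to $P=m^6/4$. On the line $\Re\lambda=-m$ we then have $\Re s\le m(2\sqrt P-1)$, so the response at a fixed height decays for every $0<P<1/4$. For $P\le0$, no real wavenumber grows. This proves the assertion.

The same scaling shows that a buckled region spreads through the fluid at speed $m^3=2\sqrt P$. In dimensional terms this is $2(\text{compressive stress}/\rho)^{1/2}$, whatever the viscosity.

Let us now obtain the frequency of the falling rope. For $\Re s>0$, no root $\lambda$ crosses the line used above. At large real $s$ the five roots satisfy $\lambda\simeq s$ or $\lambda^4\simeq-16s$. Hence two lie to the left of the line and are excited from the bottom, and three lie to its right and are excited from the nozzle.

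Neither end supports an unstable mode by itself. At the bottom, $Dq$ would be a combination of two exponentials with a double zero. At the nozzle, $q$ would be a combination of three with a triple zero. Both combinations vanish identically. The instability therefore begins where $P/u$ is largest, which by Eq. (4) is just above $z=0$.

In the layer $z=O(1)$ we may set $s=i\sqrt3$, $P=1/4$ and $u=1$. Then

$$
-16\Delta=(\lambda-\lambda_0)^2\big[\lambda^3-(2-i\sqrt3)\lambda^2-4\sqrt3\,i\lambda+6\lambda_0\big].
$$

The cubic has the roots $\lambda_1=-1.3773-2.6667i$, $0.611+1.296i$ and $2.766-0.362i$. The last two grow upward and are excluded. With $h=\lambda_1-\lambda_0$, the solution that satisfies both bottom conditions is $q=\phi(z)e^{i\sqrt3t}$, where

$$
\phi=\Big(z+1+\frac1h\Big)e^{\lambda_0z}+\frac{e^{\lambda_1z}}{h(h-1)}. \tag{11}
$$

Above the layer we write $q=F(z,t)e^{i\sqrt3t+\lambda_0z}$. Since $\Re h<0$, matching to Eq. (11) requires $F\simeq z$ near the bottom, so $F(0)=0$ at leading order. Inserting $u'=\epsilon/4$ and $P'=-G-\epsilon/4$ in Eq. (10) gives

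$$
\partial_tF=\kappa F''+\Big[\Big(2+\frac{2i}{\sqrt3}\Big)\Big(P(0)-\frac14\Big)-\Gamma z\Big]F, \tag{12}
$$

where

$$
\Gamma=2\Big(1+\frac i{\sqrt3}\Big)G+\frac58\Big(1-\frac i{\sqrt3}\Big)\epsilon .
$$

This is the Airy problem for a global mode near a boundary [19]. Its modes are ${\rm Ai}[(\Gamma/\kappa)^{1/3}z-a_j]$, where $-a_j$ are the zeros of Ai and $a_1=2.3381$. They extend over a length $|\Gamma|^{-1/3}\ll H$. The retained terms are of order $|\Gamma|^{2/3}$, and the neglected ones are $O(|\Gamma|)$.

The $j$th eigenvalue is shifted by $-a_j\kappa^{1/3}\Gamma^{2/3}$. Since $|\arg(\kappa^{1/3}\Gamma^{2/3})|<24^\circ$, the first mode is the least damped. Writing $\Lambda=a_1\kappa^{1/3}\Gamma^{2/3}$, we obtain the critical load and frequency

$$
P_c=\frac14+\frac{\Re\Lambda}{2}+O(|\Gamma|),\qquad \Omega=\sqrt3+\frac{\Re\Lambda}{\sqrt3}-\Im\Lambda+O(|\Gamma|). \tag{13}
$$

At leading order, the dimensional critical force is $\rho QU/4$ and the dimensional frequency is

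$$
\Omega=\frac{\sqrt3\,U}{\ell}=\Big(\frac{\sqrt3}{4\pi^4}\Big)^{1/3}\Omega_I=0.1644\,\Omega_I . \tag{14}
$$

This fixes, at onset, the prefactor of the scaling law of Mahadevan, Ryu and Samuel [3]. It is close to the value of about $0.18$ computed for fully developed coils [5,6], although the two need not coincide.

For $G\gg\epsilon$, Eq. (13) gives $P_c=1/4+1.96\,G^{2/3}$ and $\Omega=\sqrt3+0.55\,G^{2/3}$. For $G=0$, it gives $P_c=1/4+0.944\,\epsilon^{2/3}$ and $\Omega=\sqrt3+1.65\,\epsilon^{2/3}$.

By Eq. (5), the threshold is crossed at a unique sinking speed $w_b=w_c$. For a long weightless rope, $P+u$ is constant and $P(H)\to0$. Therefore

$$
\frac{w_c}{w_{\rm in}}=\frac1{1+P_c}\simeq\frac45-0.371\,{\rm Re}^{4/9}. \tag{15}
$$

Such a jet buckles once it is slowed by one fifth. At a fixed speed ratio slightly below $4/5$, Eq. (15) gives an upper Reynolds number for buckling, ${\rm Re}_c\simeq9.3\,(4/5-w_b/w_{\rm in})^{9/4}$.

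Next, we derive the critical fall height $H^*$ at which the onset frequency is smallest. In this part all variables are dimensional, $g>0$, and $Q$, $\nu$ and $w_{\rm in}$ are fixed. Equation (14) gives $\Omega\propto U^{5/3}$, so we seek the minimum of $U=w_c(H)$. Writing the compressive force as $\rho Qp$, we have

$$
u'=\frac{pu}{3\nu},\qquad (p+u)'=-\frac gu,\qquad u(0)=U,\qquad p(0)=\frac U4, \tag{16}
$$

together with $u(H)=w_{\rm in}$.

While $p\ge0$, we have $u\le5U/4$ and $p'\le-4g/5U$. Hence $p$ changes sign exactly once, at a height $\zeta$. The speed rises to a maximum $u_m(U)\in(U,5U/4)$ at $\zeta$ and then falls toward zero. Trajectories in the $(u,p)$ plane do not cross, so $u_m$ increases with $U$. Define $U^*$ by $u_m(U^*)=w_{\rm in}$.

The condition $u(H)=w_{\rm in}$ has no solution for $U<U^*$. For $U>U^*$ it has one solution $H_+>\zeta$. If also $U<w_{\rm in}$, it has a second solution $H_-<\zeta$, which tends to zero as $U\to w_{\rm in}$. The two merge at $U=U^*$. Since $w_c(H)$ is single valued, $H_-$ must decrease and $H_+$ must increase with $U$.

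The onset frequency therefore decreases with $H$ precisely while the whole rope is compressed, and $H^*$ is the height at which the force at the nozzle vanishes. This establishes, for the onset frequency of Eq. (3), the rule observed in the simulations of Ref. [14].

To evaluate $H^*$, we use Clarke's reduction of the jet equation [20]. Put

$$
w_g=(12\nu g)^{1/3},\quad W=\frac{w_{\rm in}}{w_g},\quad L=\Big(\frac{18\nu^2}{g}\Big)^{1/3},\quad Y=\frac{p+u}{w_g},\quad X=X_0+\frac{H^*-z}{L}.
$$

Equation (16) gives $Y_X=w_g/2u$ and $Y_{XX}=2YY_X-1$. With the choice $X_0=W^2-1/(2W)$, this integrates to $Y_X=Y^2-X$. Hence $Y=-\Psi_X/\Psi$, where $\Psi$ is the solution of Airy's equation $\Psi_{XX}=X\Psi$ with $Y(X_0)=W$. The condition $p=u/4$ reads $YY_X=5/8$. Therefore

$$
H^*=L\,(X_1-X_0), \tag{17}
$$

where $X_1$ is the first root of $8Y(Y^2-X)=5$ above $X_0$.

Elementary bounds follow from the ratio $r=p/u$, which rises from $0$ at the nozzle to $1/4$ at the bottom according to

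$$
-r'=\frac{r\,(p+u)}{3\nu}+\frac g{u^2}.
$$

Along the rope, $w_{\rm in}\le p+u\le\frac54w_{\rm in}$ and $\frac45w_{\rm in}\le u\le w_{\rm in}$. Integration gives

$$
\frac{12\nu}{5w_{\rm in}}\ln\Big(1+\frac{w_{\rm in}^3}{15\nu g}\Big)\le H^*\le\frac{3\nu}{w_{\rm in}}\ln\Big(1+\frac{w_{\rm in}^3}{12\nu g}\Big). \tag{18}
$$

The upper bound is asymptotically exact for $W\to0$, where $u\to w_{\rm in}$, and for $W\to\infty$, where $p+u\to w_{\rm in}$. Thus $H^*\simeq w_{\rm in}^2/4g$ for slow injection, while for fast injection $H^*$ depends on gravity only logarithmically. The estimate $H^*\propto g^{-1/3}\nu^{2/3}$ is recovered when $W$ is held fixed.

Finally, we determine the type of the coil–uncoil transition, again in dimensionless variables. Two mirror-image modes become unstable together, so we write

$$
q=\theta_+\frac{\phi(z)}{\phi'(0)}e^{i\Omega t}+\theta_-\frac{\bar\phi(z)}{\bar\phi'(0)}e^{-i\Omega t},
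$$

with $\phi$ continued upward by its Airy envelope. A single nonzero amplitude describes coiling, and $|\theta_+|=|\theta_-|$ describes planar folding [21].

The nonlinear growth rates are found by projecting the third-order terms of Eq. (3) on the adjoint mode, which is $Fe^{-\lambda_0z}$ above the layer. The normalizing integral $\int F^2dz$ is of order $|\Gamma|^{-1}$. Terms with three factors of $q$ decay as $e^{-3z}$, and so contribute only $O(|\Gamma|)$ to the cubic coefficients. The leading contributions come from second-order fields that extend beyond the layer. There are three such fields.

The first is a change of the mean axial flow. A rope of slope $q'$ has horizontal section $A(1+|q'|^2/2)$, and $A$ is constant across the layer to leading order. Put $\beta=1-w_b/w_c$. Conservation of the mean volume flux gives, above the layer,

$$
\delta u=-\beta+\tfrac12\big(|\theta_+|^2+|\theta_-|^2\big). \tag{19}
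$$

By Eqs. (5) and (10), this changes both growth rates by $-(2K+\frac12)\delta u$.

The second is the spin. The tangential part of the moment balance in Eq. (3) gives $(\boldsymbol n\cdot\boldsymbol\omega')'=\frac32\boldsymbol n'\cdot\boldsymbol\omega'$. Above the layer, the spin relaxes over the length of the tail. The twist rate there is negligible, and the spin is uniform over the Airy envelope. Integrating $(\boldsymbol n\cdot\boldsymbol\omega)'$ from the bottom, where $\boldsymbol\omega=0$, we find

$$
\sigma=\int_0^\infty\Big[\Im(\bar V'q'')-\tfrac32\,z\,\Im(\bar V''q'')\Big]dz,\qquad V=Dq. \tag{20}
$$

The cross terms between the two modes are complex conjugates of each other and drop out. Thus $\sigma=\sigma_1(|\theta_+|^2-|\theta_-|^2)$.

To find $\sigma_1$, take $q=\phi e^{i\sqrt3t}$. The first integrand is then $-\frac{\sqrt3}2(|\phi'|^2)'$. For the second, write $\phi''=\lambda_0^2e^{\lambda_0z}\psi$ with $\psi=z+c_0+c_1e^{hz}$, where

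$$
c_0=1+\frac1h+\frac2{\lambda_0}=0.4806-0.6403i,\qquad c_1=\frac{\lambda_1^2}{\lambda_0^2h(h-1)}=0.0045+0.1106i .
$$

Then $\Im(\bar V''q'')=16e^{-2z}\Im(\bar\psi\psi')$, and

$$
\begin{aligned}
I&=\int_0^\infty ze^{-2z}\,\Im(\bar\psi\psi')\,dz\\
&=-\frac{\Im c_0}{4}-\Im\frac{c_1}{(2-h)^2}+\Im\Big[\frac{c_1h}{(2-h)^2}\Big(\bar c_0+\frac2{2-h}\Big)\Big]+\frac{|c_1|^2\,\Im h}{4(1-\Re h)^2}\\
&=0.16009+0.00257-0.01363-0.00710=0.14193 .
\end{aligned}
$$

With $|\phi'(0)|^2=3|h/(h-1)|^2=2.7523$, we obtain

$$
\sigma_1=\frac{\sqrt3}2-\frac{24I}{|\phi'(0)|^2}=-0.372 . \tag{21}
$$

The rope above a weak coil thus spins against the sense of coiling. By Eq. (10), this spin amplifies the mode that produces it and damps its mirror image.

The third field is an axial oscillation of frequency $2\Omega$. It is proportional to $\theta_+\bar\theta_-$, and so is absent for a pure coil. For mixed states we assume weak gravity and a long rope, $G\ll\epsilon^{1/2}$ and $H\gg\epsilon^{-1/2}$. The oscillating speed then obeys $\partial_t\delta u=\delta u''/\epsilon$ above the layer. It decays over a length $\epsilon^{-1/2}$ and carries a force $\delta u'/\epsilon$ of relative order $\epsilon^{-1/2}$.

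This force couples the wavenumber $\bar\lambda_0$ to $\lambda_0$. The projection integral therefore contains the factor $e^{-2i\sqrt3z}$ and is determined by the layer. The resulting coefficient is $O(|\Gamma|\epsilon^{-1/2})$, which is negligible.

Collecting the first two contributions, we arrive at

$$
\frac{d\ln|\theta_\pm|}{dt}=\Big(2K+\frac12\Big)\Big[\beta-\frac{|\theta_+|^2+|\theta_-|^2}{2}\Big]\pm\gamma\big(|\theta_+|^2-|\theta_-|^2\big), \tag{22}
$$

where $\gamma=-\sigma_1/\sqrt3=0.215$. For a single mode, the cubic coefficient is $-(K+\frac14-\gamma)$. It is negative because $K>1$, so the bifurcation to coiling is supercritical throughout the slender inertial regime.

The condition $Dq=0$ at the bottom gives the coil radius $R=\ell|\theta_+|/\sqrt3$, or

$$
\frac{R^2}{\ell^2}=\frac23\,\frac{4K+1}{4K+1-4\gamma}\Big(1-\frac{w_b}{w_c}\Big). \tag{23}
$$

For a long weightless rope, $K=1$ and $R=0.90\,\ell\,(1-w_b/w_c)^{1/2}$.

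Under the weak-gravity conditions above, Eq. (22) also gives

$$
\frac{d}{dt}\ln\Big|\frac{\theta_+}{\theta_-}\Big|=2\gamma\big(|\theta_+|^2-|\theta_-|^2\big). \tag{24}
$$

Any imbalance between the two modes grows. Folding is therefore unstable and coiling is stable. At this order, the selection is due entirely to the spin.

These results concern a slender rope near onset, and they do not exclude separate states of large amplitude. The hysteresis of Ref. [14] occurs at ${\rm Re}\sim1$, with $w_b$ equal to $0.13$ times the maximum speed. The subcritical transitions of Ref. [12] occur for a jet spreading on a plate. Both lie outside the present limit, but Eq. (22) shows that inertia and weak gravity are not by themselves enough to make the bifurcation subcritical. The viscous and gravitational regimes, and the frequency jumps that precede the inertial regime, have not been treated. Equations (14), (15) and (23) could be tested by collecting a jet on a column that is withdrawn at a controlled speed.

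---

[1] G. Barnes and R. Woodcock, Am. J. Phys. **26**, 205 (1958).

[2] J. O. Cruickshank and B. R. Munson, J. Fluid Mech. **113**, 221 (1981).

[3] L. Mahadevan, W. S. Ryu and A. D. T. Samuel, Nature **392**, 140 (1998); **403**, 502 (2000).

[4] M. Maleki, M. Habibi, R. Golestanian, N. M. Ribe and D. Bonn, Phys. Rev. Lett. **93**, 214502 (2004).

[5] N. M. Ribe, Proc. R. Soc. Lond. A **460**, 3223 (2004); N. M. Ribe, M. Habibi and D. Bonn, Phys. Fluids **18**, 084102 (2006).

[6] N. M. Ribe, M. Habibi and D. Bonn, Annu. Rev. Fluid Mech. **44**, 249 (2012).

[7] B. Audoly, N. Clauvelin, P.-T. Brun, M. Bergou, E. Grinspun and M. Wardetzky, arXiv:1202.4971.

[8] J. O. Cruickshank, J. Fluid Mech. **193**, 111 (1988).

[9] B. Tchavdarov, A. L. Yarin and S. Radev, J. Fluid Mech. **253**, 593 (1993).

[10] J. Tian, N. M. Ribe, X. Wu and H. C. Shum, Phys. Rev. Lett. **125**, 104502 (2020).

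[11] N. M. Ribe, J. Fluid Mech. **812**, R2 (2017).

[12] M. Habibi, Y. Rahmani, D. Bonn and N. M. Ribe, Phys. Rev. Lett. **104**, 074301 (2010).

[13] M. J. Blount and J. R. Lister, J. Fluid Mech. **674**, 489 (2011); APS Division of Fluid Dynamics Meeting, abstract LY.3 (2010); M. J. Blount, *Bending and buckling of a falling viscous thread*, Ph.D. thesis, University of Cambridge. Their work on steady coiling is known to us from its abstracts only.

[14] S. Nagahiro and Y. Hayakawa, Phys. Rev. E **78**, 025302(R) (2008); arXiv:0802.1575.

[15] S. Nagahiro and Y. Hayakawa, arXiv:0812.4497.

[16] V. M. Entov and A. L. Yarin, J. Fluid Mech. **140**, 91 (1984).

[17] M. Le Merrer, D. Quéré and C. Clanet, Phys. Rev. Lett. **109**, 064502 (2012).

[18] P. Huerre and P. A. Monkewitz, Annu. Rev. Fluid Mech. **22**, 473 (1990); W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[19] J.-M. Chomaz, P. Huerre and L. G. Redekopp, Phys. Rev. Lett. **60**, 25 (1988); P. A. Monkewitz, P. Huerre and J.-M. Chomaz, J. Fluid Mech. **251**, 1 (1993).

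[20] N. S. Clarke, J. Fluid Mech. **31**, 481 (1968).

[21] J. D. Crawford and E. Knobloch, Annu. Rev. Fluid Mech. **23**, 341 (1991).
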